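\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\p}{{\mathbb P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Stable marriage without long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stable allocation of Lebesgue measure to a Poisson process in $\R^d$, the diameter $X$ of the cell of the origin has an infinite $d$-th moment. We show that for $d\ge3$ an arbitrarily small relaxation of stability removes this heavy tail. For every $\eps>0$ there is a randomized isometry-invariant allocation in which no site and Poisson point can both gain more than $\eps$ by pairing up, and for which
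$$\p(X>R)\le C\exp\big[-cR^{d-2}\big].$$
The exponent $d-2$ cannot be replaced by $d$. On the lattice no relaxation is needed: fair coin flips on $\Z^d$, $d\ge3$, admit an invariant matching of heads to tails that is exactly stable and has a stretched exponential tail. The proofs use a fixed point argument to find a small flow after which the greedy algorithm terminates everywhere.
\end{abstract}

\bigskip\noindent AMS 2020 subject classification: 60D05, 60G55, 05C70.

\bigskip\noindent Key words: Stable marriage, fair allocation, Poisson process, invariant matching, greedy transport.

\newpage
\tableofcontents
\newpage

\section{Introduction \label{secintro}}

Let ${\cal Z}$ be a Poisson process of unit intensity in $\R^d$. Following \cite{cppr}, we call its points {\bf stars}. An {\bf allocation} is a measurable map $\psi$ that sends almost every point of $\R^d$ to a star, in such a way that the {\bf cell} $\psi^{-1}(z)$ of each star $z$ has volume $1$. An {\bf invariant allocation} is a random pair $({\cal Z},\psi)$ whose law is preserved by translations. It is {\bf non-randomized} if $\psi$ is a function of ${\cal Z}$. We measure its quality by the {\bf allocation diameter}
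$$X=\operatorname{diam}\Big(\psi^{-1}(\psi(0))\cup\{\psi(0)\}\Big),$$
which bounds both the size of the cell of the origin and the distance from the origin to its star.

For $\eps\ge0$, call an allocation {\bf $\eps$-stable} if all allocated points $x,y$ satisfy
\begin{equation}\label{eq:stable}
|x-\psi(y)|\ \ge\ \min\big\{|x-\psi(x)|,\ |y-\psi(y)|\big\}-\eps .
\end{equation}
In words, if the star $\psi(y)$ gave up $y$ and took $x$ instead, then this star and $x$ would not both gain more than $\eps$. The error is additive, so it does not grow with the distances involved. The case $\eps=0$ is stability in the sense of Gale and Shapley \cite{gs}.

Hoffman, Holroyd and Peres \cite{hhp} proved that the stable allocation, introduced in \cite{hp}, is almost surely unique and satisfies
\begin{equation}\label{eq:heavy}
\E X^d=\infty .
\end{equation}
Holroyd, Pemantle, Peres and Schramm \cite{hpps} gave a power law upper bound for the distance to the allocated star, and asked for the correct power. Exponential bounds hold if supply and demand are unequal \cite{hhp2}, but then a positive fraction of one of them is left over.

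Without stability one can do far better when $d\ge3$. Using a theorem of Talagrand \cite{tal}, randomized constructions with tail $\exp(-cR^d)$ were given in \cite{hp,hpps}. Chatterjee, Peled, Peres and Romik \cite{cppr} introduced gravitational allocation, the first non-randomized allocation whose tail decays faster than every power; this tail is $\exp(-R^{1+o(1)})$ \cite{cppr2}. Mark\'o and Tim\'ar \cite{mt} reached the optimal order $\exp(-cR^d)$ without randomization.

These results suggest that one has to choose between stability and small cells. Work on finite metric spaces points the same way: Emek, Langner and Wattenhofer \cite{elw} showed that even after stability is relaxed by a fixed multiplicative factor, it can increase the total length of a matching by a power of the number of points. (A multiplicative relaxation for point processes appears in \cite{hjw}, and the additive one is studied for general markets in \cite{ers}.) Our main result is that for Poisson points the choice is not necessary.

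\begin{thm}[Nearly stable allocations with light tails]\label{thm1}
Let $d\ge3$ and $\eps>0$. There is an invariant allocation which is almost surely $\eps$-stable and satisfies
$$\p(X>R)\le C\exp\big[-cR^{d-2}\big],\qquad R>0,$$
where $C,c>0$ depend on $d$ and $\eps$. Its law is invariant under all isometries of $\R^d$.
\end{thm}

For $d\ge4$ this tail is lighter than that of gravitational allocation. Near stability does have some cost, since it rules out the optimal tail.

\begin{prop}[A lower bound]\label{prop2}
For every $\eps\ge0$, every invariant $\eps$-stable allocation satisfies $R^{-d}\log\p(X>R)\to0$ as $R\to\infty$.
\end{prop}

Now toss an independent fair coin at each site of $\Z^d$. A perfect matching $M$ of heads to tails is {\bf stable} if there is no head $u$ and tail $v$ with
$$|u-v|<\min\big\{|u-M(u)|,\ |v-M(v)|\big\}.$$
Lattice distances have ties, so there are many stable matchings. When a rule for breaking ties is fixed in advance, the analogue of \eqref{eq:heavy} holds; see \cite{hpps} and Remark (iii) below. Invariant matchings with light tails are known \cite{hp,timar}, but their constructions take no account of stability. It turns out that ties alone give as much freedom as we need.

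\begin{thm}[Exactly stable matchings with light tails]\label{thm3}
Let $d\ge3$. There is a random stable perfect matching $M$ of heads to tails, jointly translation-invariant with the coins, such that
$$\p\big(|M(0)|>R\big)\le C\exp\big[-cR^{\beta}\big],\qquad R>0,$$
where $\beta=\frac1{4d(d+2)}$ and $C,c>0$ depend on $d$.
\end{thm}

Both theorems come from a result about the invariant greedy algorithm of Holroyd and Peres \cite[Section 4]{hp}. Call a function $m:\Z^d\to\R$ a {\bf charge}. Fix an enumeration $w_1,w_2,\ldots$ of $\Z^d\setminus\{0\}$ with $|w_1|\le|w_2|\le\cdots$. In step $n$, each site $u$ sends as much of its positive charge as it can to cancel negative charge at $u+w_n$. That is, $m^0=m$ and
\begin{equation}\label{eq:greedy}
\begin{aligned}
p^n_m(u)&=\min\big\{m^{n-1}(u)^+,\ m^{n-1}(u+w_n)^-\big\},\\
m^n(u)&=m^{n-1}(u)-p^n_m(u)+p^n_m(u-w_n).
\end{aligned}
\end{equation}
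The {\bf greedy transport} of $m$ is given by $\pi_m(u,u+w_n)=p_m^n(u)$. For real $t\ge0$, the {\bf charge at time $t$}, written $m_t$, is what remains after all the steps with $|w_n|\le t$.

A {\bf flow} is an antisymmetric function $J$ on ordered pairs of neighbors in $\Z^d$, and $\dv J(u)=\sum_{v\sim u}J(u,v)$. A {\bf scale function} is a function $\ell:\Z^d\to[1,\infty)$ with $|\ell(u)-\ell(v)|\le|u-v|_\infty/100$. For a map $a:\Z^d\to\Z^d$ with finite fibers and a charge $\theta$, put $a_*\theta(u)=\sum_{v:\,a(v)=u}\theta(v)$. Throughout the paper
$$b=\frac1{4d+8}.$$

\begin{thm}[A small flow makes the greedy transport terminate]\label{thm4}
Let $d\ge3$. Let $(\omega(v))_{v\in\Z^d}$ be i.i.d.\ with mean $0$ and $\E e^{|\omega(0)|}<\infty$, and let $\xi$ be the convolution of $\omega$ with a fixed probability vector on $\{-1,0,1\}^d$. Let $0<\delta\le1$ and $0\le\gamma\le b$. There is a field $(L(v))_{v\in\Z^d}$ of positive integers, a translation-equivariant function of $\omega$, such that
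\begin{equation}\label{eq:Ltail}
\p(L(0)>R)\le C\exp\big[-cR^{d-2-2\gamma}\big]
\end{equation}
and such that almost surely the following holds. For every scale function $\ell\ge L$ and every map $a:\Z^d\to\Z^d$ with $|a(v)-v|\le\ell(v)/100$ for all $v$, there is a flow $J$ with
$$|J(v,v+e_j)|\le\delta\,\ell(v)^{-\gamma}\qquad(v\in\Z^d,\ 1\le j\le d)$$
for which the charge $m=\xi+a_*(\dv J)$ satisfies $m_{\ell(v)}(v)=0$ for all $v$.
\end{thm}

Theorem \ref{thm1} uses only the case in which $\xi=\omega$, $\gamma=0$ and $a$ is the identity. The reader may wish to keep this case in mind.

\paragraph{Further remarks.}
{\bf (i)} Our constructions are randomized, and we do not know whether they have non-randomized versions. We do not determine the best tail of an $\eps$-stable allocation, which lies between the bounds of Theorem \ref{thm1} and Proposition \ref{prop2}. Matchings between two Poisson processes are not covered.
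\\
{\bf (ii)} We also do not answer the question of \cite{hpps} about the power law at $\eps=0$. Theorem \ref{thm1} does restrict the possible proofs: for $d\ge3$, an argument that applies to all invariant $\eps$-stable allocations for some $\eps>0$ cannot give any polynomial lower bound.
\\
{\bf (iii)} Applying \eqref{eq:greedy} directly to fair signs $\omega$ gives a stable matching with a heavy tail. Indeed, let $q_n=\p(\omega^n(0)=1)=\p(\omega^n(0)=-1)$. Since $\omega^n$ is increasing in $\omega$ (Lemma \ref{lembasic}), Harris's inequality gives $q_{n-1}-q_n\le q_{n-1}^2$. Hence $q_n\ge1/(2n+2)$, and the tail is at least $cR^{-d}$. So the tail of an invariant stable matching of coin flips depends on which one is chosen.
\\
{\bf (iv)} The assumption $d\ge3$ is necessary in Theorems \ref{thm1} and \ref{thm3}. For $d\le2$, the moment of order $d/2$ is infinite for all invariant allocations and matchings \cite{hp,hpps}.

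\paragraph{A reading guide.}
Section \ref{secprelim} contains notation and some elementary lemmas, and Section \ref{secoutline} describes the main ideas. Theorem \ref{thm1} is deduced from Theorem \ref{thm4} in Section \ref{secderiv}. Sections \ref{seccompare} and \ref{seclarge} prepare for Theorem \ref{thm4} with deterministic and probabilistic estimates, and Section \ref{secmain} proves it. Theorem \ref{thm3} and Proposition \ref{prop2} are proved in Sections \ref{seccoins} and \ref{seclower}, which can be read directly after Section \ref{secderiv}.

\section{Preliminaries \label{secprelim}}

We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm, and $e_1,\ldots,e_d$ for the standard basis. The sets $B(v,r)$ and $Q(v,r)$ are the closed balls in $\Z^d$ for these two norms. For a charge $m$ and $A\subset\Z^d$, put $\|m\|_A=\sum_{u\in A}|m(u)|$. A {\bf dyadic} number is one of $1,2,4,\ldots$, and sums over the letter $s$ run over dyadic numbers only. Positive constants $C,c$ may change from line to line. In deterministic statements they depend only on $d$; in probability estimates they may also depend on $\eps$, $\delta$ and the law of $\omega(0)$.

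\begin{table}[h]
\centering
\caption{Frequently used notation}
\medskip
\begin{tabular}{l|l|p{245pt}}
Symbol & Section & Meaning\\ \hline
$m^n$, $m_t$ & 1 & The charge after step $n$, and at time $t$.\\
$p^n_m$, $\pi_m$ & 1 & The amounts sent by the greedy transport.\\
$f^n$ & 5 & A bound for the difference of two transports.\\
$\sigma(R)$ & 5 & The least dyadic number that is $\ge R^{1/(d+2)}$.\\
$W_k$, $H$ & 5, 6 & Remaining charge, weighted by time.\\
$h$, $\Theta$ & 7 & The allowed size of the flow, and the set of allowed perturbations.
\end{tabular}
\end{table}

The first three lemmas are standard.

\begin{lem}\label{lemconc}
Let $\omega_1,\ldots,\omega_n$ be i.i.d.\ with $\E e^{|\omega_1|}<\infty$, and let $F$ be a function of them that is $1$-Lipschitz in each variable. Then $\p(F-\E F\ge x)\le e^{-cx^2/n}$ for $0\le x\le n$.
\end{lem}

\begin{proof}
The martingale differences of $F$ satisfy $|D_i|\le|\omega_i|+\E|\omega_1|$. Hence $\E[e^{tD_i}\mid\omega_1,\ldots,\omega_{i-1}]\le e^{Ct^2}$ for $0\le t\le1/2$, with some $C\ge1$. Apply Markov's inequality to $e^{tF}$ with $t=x/(2Cn)$.
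\end{proof}

\begin{lem}\label{lemenv}
Let $(L(v))_{v\in\Z^d}$ be a stationary field of positive integers with $\p(L(0)>R)\le Ce^{-cR^\alpha}$ for some $\alpha>0$. Then its {\bf envelope}
$$\ell(v)=\sup_u\big(L(u)-|u-v|_\infty/100\big)$$
is almost surely a scale function, $\ell\ge L$, the field $100\ell$ is integer-valued, and $\ell(0)$ obeys the same tail bound with other constants.
\end{lem}

\begin{proof}
The tail bound follows from $\p(\ell(0)>R)\le\sum_u\p(L(0)>R+|u|_\infty/100)$. So $\ell$ is finite, and the other claims are clear.
\end{proof}

\begin{lem}\label{lemselect}
Let $Y$ be a stationary field on $\Z^d$ with values in a countable discrete set $S$, and let $K$ be a compact metric space. Let ${\cal C}\subset S^{\Z^d}\times K^{\Z^d}$ be closed and shift-invariant. If almost surely $(Y,y')\in{\cal C}$ for some $y'$, then there is a jointly stationary pair $(Y,Y')$ that lies in ${\cal C}$ almost surely.
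\end{lem}

\begin{proof}
The sections of ${\cal C}$ are compact, so $y'$ can be selected as a measurable function of $Y$. Shift the resulting pair by an independent uniform point of $Q(0,n)$. The laws so obtained are carried by ${\cal C}$, and their first marginal is the law of $Y$, so they are tight. Any subsequential limit as $n\to\infty$ is shift-invariant and is carried by the closed set ${\cal C}$.
\end{proof}

\begin{lem}\label{lembasic}
The greedy transport of any charge $m$ has the following properties.\\
(i) $m^n(u)$ is a continuous nondecreasing function of the values of $m$ on $Q(u,|w_1|+\cdots+|w_n|)$. Both $m^n(u)^+$ and $m^n(u)^-$ are nonincreasing in $n$.\\
(ii) For $t\ge0$,
$$\sum_{v:\,|u-v|>t}\big(\pi_m(u,v)+\pi_m(v,u)\big)\le|m_t(u)|.$$
If $m_t(u)\to0$, then $\sum_v\pi_m(u,v)=m(u)^+$ and $\sum_v\pi_m(v,u)=m(u)^-$.\\
(iii) If $m_t(u)>0>m_t(v)$, then $|u-v|>t$.\\
(iv) If $\pi_m(u,v')>0$ and $\pi_m(u',v)>0$, then $|u-v|\ge\min\{|u-v'|,|u'-v|\}$.
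\end{lem}

\begin{proof}
Let $x,y,z$ be the values of $m^{n-1}$ at $u-w_n,u,u+w_n$. Then $m^n(u)$ equals $(y-z^-)^+$ if $y\ge0$, and $-(y^--x^+)^+$ if $y\le0$. This gives (i). In each step $|m^n(u)|$ decreases by exactly the amount that $u$ sends or receives, which gives (ii). After step $n$, either $u$ has no positive charge or $u+w_n$ has no negative charge, which gives (iii). If (iv) failed, then at time $t=|u-v|$ we would have $m_t(u)>0>m_t(v)$, contrary to (iii).
\end{proof}

\section{Proof outlines \label{secoutline}}

This section is informal, and nothing later depends on it.

\paragraph{From flows to allocations.}
Divide space into tiny cubes and let the charge of a cube be its number of stars minus its volume. A small flow $J$ can be carried out by handing thin slabs from cubes to their neighbors. This moves points by a tiny distance, so the greedy transport of the new charge gives an $\eps$-stable allocation. For coin flips, the flow is carried instead by adjacent head-tail pairs. Such pairs are as close as possible, so using them never creates an instability, and they percolate when $d\ge3$.

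\paragraph{The proof of Theorem \ref{thm4}.}
Suppose for simplicity that $\ell$ is a large constant and $\gamma=0$. At first we allow ourselves to add any charge $\theta$ with $|\theta|\le\delta/\ell$, whether or not it is the divergence of a small flow. The charge that remains of $\xi$ at times of order $\ell$ has density $O(\ell^{-d/2})$. For $d\ge3$ this is much smaller than $\delta/\ell$. So if $\theta=-\delta/\ell$ on a ball of radius $\ell/4$, no positive charge should survive at its center until time $\ell$.

At time $\ell$, survivors of opposite signs are more than $\ell$ apart. We can therefore ask that $\theta=-\delta/\ell$ near all positive survivors and $\theta=\delta/\ell$ near all negative ones. The survivors depend on $\theta$, but a fixed point theorem gives a $\theta$ that meets its own requirement. By the previous paragraph, this $\theta$ leaves no survivors at all.

Only then do we show that $\theta$ is the divergence of a small flow. The greedy transports of $\xi+\theta$ and of $\xi$ both use up their charges, so $\theta$ is the net amount sent by their difference. This difference is small on short edges because $\theta$ is small, and on long edges because there are few of them. In the rare places where $\xi$ fluctuates too much, $\ell$ has to be larger. At scale $R$ this takes an excess of order $R^{d-1}$ in a volume of order $R^d$, which explains the exponent $d-2$.

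\section{Derivation of Theorem \ref{thm1} \label{secderiv}}

Let $\eta=\eps/(4\sqrt d)$, and let $N(v)$ be the number of stars in the cube $C_v=\eta(v+[0,1)^d)$. Apply Theorem \ref{thm4} with
$$\xi=\omega=N-\eta^d,\qquad\gamma=0,\qquad\delta=\min\{1,\eta^d/(2d)\},$$
taking $a$ to be the identity and $\ell$ to be the envelope of $L$. By Lemma \ref{lemenv},
\begin{equation}\label{eq:elltail}
\p(\ell(0)>R)\le Ce^{-cR^{d-2}}.
\end{equation}
By Lemma \ref{lembasic}(i), the conditions $(\xi+\dv J)_{\ell(v)}(v)=0$ define a closed set of triples $(N,100\ell,J)$ with $|J|\le\delta$. By Lemma \ref{lemselect} we may take $J$ jointly stationary with $(N,\ell)$. Given $N$, let the positions of the stars inside their cubes be independent of $J$.

For each ordered pair of neighbors with $J(u,v)>0$, cut from $C_u$ a slab of volume $J(u,v)$ and hand it to $v$. The slabs can be disjoint because $2d\delta\le\eta^d$. Let $P_v$ consist of what is left of $C_v$ and the slabs handed to $v$. These sets partition $\R^d$, and $\vol(P_v)=\eta^d-\dv J(v)$. Thus
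$$m(v):=\xi(v)+\dv J(v)=N(v)-\vol(P_v).$$
Put $\pi(u,v)=\pi_m(u,v)$ for $u\ne v$, and $\pi(v,v)=\min\{N(v),\vol(P_v)\}$. By Lemma \ref{lembasic}(ii),
$$\sum_v\pi(u,v)=N(u),\qquad\sum_u\pi(u,v)=\vol(P_v),$$
and $\pi(u,v)=0$ unless $|u-v|\le\min\{\ell(u),\ell(v)\}$. Divide each $P_v$ so that every star in $C_u$ receives a piece of volume $\pi(u,v)/N(u)$. Make all cuts perpendicular to $e_1$, with the recipients taken in lexicographic order. This defines an allocation $\psi$, and the law of $({\cal Z},\psi)$ is invariant under $\eta\Z^d$.

If $x\in P_v$ and $z\in C_u$, then each coordinate of $x-z-\eta(v-u)$ is at most $2\eta$ in absolute value. Hence
\begin{equation}\label{eq:round}
\big|\,|x-z|-\eta|u-v|\,\big|\le\eps/2.
\end{equation}
Let $x\in P_v$, $\psi(x)\in C_{u'}$, $y\in P_{v'}$ and $\psi(y)\in C_u$. Then $|u-v|\ge\min\{|u-v'|,|u'-v|\}$. This is trivial if the minimum is $0$, and is Lemma \ref{lembasic}(iv) otherwise. Together with \eqref{eq:round} it gives \eqref{eq:stable}.

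A point of $C_0$ lies in some $P_v$ with $|v|\le1$. Its star lies in some $C_u$ with $|u-v|\le\ell(v)$, so $\ell(u)\le2\ell(0)$. By \eqref{eq:round}, the whole cell of this star is within distance $2\eta\ell(0)+\eps/2$ of it.

Finally, translate $({\cal Z},\psi)$ by $-U$, where $U$ is independent and uniform in $C_0$, and then apply an independent Haar-distributed orthogonal map. The stars are still a Poisson process, the joint law is now isometry-invariant, and $X\le4\eta\ell(0)+\eps$. The theorem follows from \eqref{eq:elltail}. \qed

\section{Comparison of two greedy transports \label{seccompare}}

Each step of \eqref{eq:greedy} is monotone and conserves charge. This lets us borrow two tools from scalar conservation laws: the discrete entropy inequality of Crandall and Majda \cite{cm}, and Kruzhkov's use of test functions that shrink with time \cite{kr}.

Let $m,\tilde m$ be two charges. Write $E^n=|\tilde m^n-m^n|$ and $E_t=|\tilde m_t-m_t|$, and put
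\begin{equation}\label{eq:f}
f^n(u)=\min\Big\{p_m^n(u)+p_{\tilde m}^n(u),\ \ E^{n-1}(u)+E^{n-1}(u+w_n)\Big\}.
\end{equation}
This is symmetric in the two charges, and \eqref{eq:greedy} shows that
\begin{equation}\label{eq:pdiff}
|p_{\tilde m}^n(u)-p_m^n(u)|\le f^n(u).
\end{equation}

\subsection{A single step}

\begin{lem}\label{lemkato}
Let $\varphi:\Z^d\to[0,\infty)$, and suppose that $\varphi$ or $\tilde m-m$ has finite support. Then
\begin{multline*}
\sum_u\varphi(u)(\tilde m^n-m^n)^+(u)\le\sum_u\varphi(u)(\tilde m^{n-1}-m^{n-1})^+(u)\\
+\sum_uf^n(u)\,|\varphi(u+w_n)-\varphi(u)|.
\end{multline*}
\end{lem}

\begin{proof}
Apply step $n$ to the charge $\bar m=\max\{m^{n-1},\tilde m^{n-1}\}$. Let $\bar p(u)$ be the amount sent from $u$, and let $q=\bar p-p_m^n$. By monotonicity, the resulting charge is at least $\max\{m^n,\tilde m^n\}$. Subtracting $m^n$ gives
\begin{equation}\label{eq:entropy}
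(\tilde m^n-m^n)^+(u)\le(\tilde m^{n-1}-m^{n-1})^+(u)-q(u)+q(u-w_n).
\end{equation}
The number $\bar m(u)^+$ is one of $m^{n-1}(u)^+$ and $\tilde m^{n-1}(u)^+$, while $\bar m(u+w_n)^-$ is the smaller of the two negative parts at $u+w_n$. So $0\le\bar p\le\max\{p_m^n,p_{\tilde m}^n\}$. Also $|q(u)|\le E^{n-1}(u)+E^{n-1}(u+w_n)$, since $|\bar m-m^{n-1}|\le E^{n-1}$. Hence $|q|\le f^n$. Multiply \eqref{eq:entropy} by $\varphi(u)$ and sum.
\end{proof}

Take $\varphi=1$ and add the inequality with the two charges exchanged. This shows that $\sum_uE^n(u)\le\sum_uE^0(u)$ when $\tilde m-m$ has finite support. For $t\ge1$ we have
\begin{equation}\label{eq:range}
\sum_{n:\,|w_n|\le t}|w_n|\le3^dt^{d+1}.
\end{equation}
By Lemma \ref{lembasic}(i), replacing $\tilde m$ by $m$ outside $Q(v,r+3^dt^{d+1})$ has no effect on $Q(v,r)$ up to time $t$. So any two charges satisfy
\begin{equation}\label{eq:local}
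\|E^n\|_{Q(v,r)}\le\|\tilde m-m\|_{Q(v,r+3^dt^{d+1})}\qquad\text{if }|w_n|\le t.
\end{equation}

\subsection{Propagation at bounded speed}

The range $t^{d+1}$ in \eqref{eq:local} is too long for our purposes. We now replace it by a multiple of $t$, with an error that involves only one of the two charges. For dyadic $R$, let $\sigma(R)$ be the least dyadic number that is at least $R^{1/(d+2)}$. Call $R$ {\bf large} if $3^d\sigma(R)^{d+1}\le R$; all but finitely many dyadic $R$ are large. Put
$$W_k(m;v,R)=\sum_{\sigma(R)\le s\le R}s\,\|m_s\|_{Q(v,kR)}.$$

\begin{lem}\label{lemcone}
If $R$ is large, $k\ge1$ and $0\le t\le R$, then
$$\|\tilde m_t-m_t\|_{Q(v,kR)}\le(k+5)\|\tilde m-m\|_{Q(v,(k+6)R)}+\frac8R\,W_{k+5}(m;v,R).$$
\end{lem}

\begin{proof}
Write $\sigma=\sigma(R)$. For $t\le\sigma$ use \eqref{eq:local}. Otherwise, let $\varphi_r(u)=(r-|u-v|_\infty)^+$. Let $s$ be dyadic and $s<t'\le2s$. Sum Lemma \ref{lemkato}, with the charges in both orders, over the steps with $s<|w_n|\le t'$. The increment $|\varphi_r(u+w_n)-\varphi_r(u)|$ is at most $2s$, and it vanishes unless $u$ or $u+w_n$ lies in $Q(v,r)$. By \eqref{eq:f} and Lemma \ref{lembasic}(ii),
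\begin{align*}
\sum\varphi_rE_{t'}&\le\sum\varphi_rE_s+4s\big(\|m_s\|_{Q(v,r)}+\|\tilde m_s\|_{Q(v,r)}\big)\\
&\le\sum\varphi_rE_s+4s\|E_s\|_{Q(v,r)}+8s\|m_s\|_{Q(v,r)}\\
&\le\sum\varphi_{r+4s}E_s+8s\|m_s\|_{Q(v,r)}.
\end{align*}
Start with $t'=t$ and $r=(k+1)R$, and iterate down through the dyadic $s$ in $[\sigma,t)$. These add up to at most $R$, so the radius never exceeds $(k+5)R$. As $\varphi_{(k+1)R}\ge R$ on $Q(v,kR)$, we obtain
$$R\|E_t\|_{Q(v,kR)}\le(k+5)R\,\|E_\sigma\|_{Q(v,(k+5)R)}+8W_{k+5}(m;v,R).$$
Now apply \eqref{eq:local} at time $\sigma$.
\end{proof}

\section{Large deviations estimates \label{seclarge}}

In this section $\omega$ and $\xi$ are as in Theorem \ref{thm4}.

\subsection{The mean of the remaining charge}

\begin{lem}\label{lemmean}
For $t\ge1$ we have $\E|\xi_t(0)|\le Ct^{-d/2}$. In particular, almost surely $\xi_t(u)\to0$ for every $u$.
\end{lem}

\begin{proof}
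Let $Q$ be a lattice cube with $\lfloor t/\sqrt d\rfloor+1$ sites on a side, and let $F=\sum_{u\in Q}\xi_t(u)$. The diameter of $Q$ is at most $t$, so $|F|=\|\xi_t\|_Q$ by Lemma \ref{lembasic}(iii). By stationarity, each step of \eqref{eq:greedy} preserves the mean, so $\E F=0$.

Replace $\omega(x)$ by an independent copy. Let $\Delta_x$ be the absolute change in $\omega(x)$, and $D_x(u)$ the resulting absolute change in $\xi_t(u)$. The absolute changes in $\xi$ add up to $\Delta_x$, so $\sum_uD_x(u)\le\Delta_x$ by \eqref{eq:local}. Moreover $\E[\Delta_xD_x(u)]$ depends only on $u-x$. The Efron--Stein inequality gives
\begin{align*}
\var F&\le\frac12\sum_x\E\Big(\sum_{u\in Q}D_x(u)\Big)^2\le\frac12\sum_{u\in Q}\sum_x\E[\Delta_xD_x(u)]\\
&=\frac{|Q|}2\sum_y\E[\Delta_0D_0(y)]\le|Q|\var\omega(0).
\end{align*}
Hence $\E|\xi_t(0)|=\E|F|/|Q|\le C|Q|^{-1/2}\le Ct^{-d/2}$. The last claim follows since $|\xi_t(u)|$ is nonincreasing in $t$.
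\end{proof}

\subsection{Concentration}

For dyadic $R$ define
$$H(v,R)=R^{-d}\,W_{10}(\xi;v,R).$$

\begin{lem}\label{lemlarge}
There are $C_1,c>0$ such that if $R$ is large and $C_1R^{-2b}\le y\le1$, then
$$\p\big(H(v,R)>y\big)\le\exp\big[-cy^2R^{d-2}\big].$$
\end{lem}

\begin{proof}
We drop $v$ and $R$ from the notation $W_k$. Let $\xi'$ equal $\xi$ on $Q(v,21R)$ and $0$ elsewhere. Apply Lemma \ref{lemcone} with $(m,\tilde m,k)=(\xi',\xi,10)$ at each dyadic time $s\in[\sigma(R),R]$, multiply by $s$, and sum. Do the same with $(m,\tilde m,k)=(\xi,\xi',15)$. Since these times add up to at most $2R$, we get
\begin{equation}\label{eq:sandwich}
W_{10}(\xi)\le17\,W_{15}(\xi'),\qquad W_{15}(\xi')\le17\,W_{20}(\xi).
\end{equation}
By the second inequality, Lemma \ref{lemmean} and $d\ge3$,
$$\E W_{15}(\xi')\le CR^d\sum_{s\ge\sigma(R)}s^{1-d/2}\le CR^d\sigma(R)^{-1/2}\le CR^{d-2b}.$$
This is at most $yR^d/34$ if $C_1$ is big enough. The variable $F=W_{15}(\xi')/(2R)$ depends only on the values of $\omega$ in $Q(v,21R+1)$, and by \eqref{eq:local} it is $1$-Lipschitz in each of them. If $H(v,R)>y$, then $F-\E F\ge yR^{d-1}/68$ by the first inequality in \eqref{eq:sandwich}. Lemma \ref{lemconc} completes the proof.
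\end{proof}

\section{Proof of Theorem \ref{thm4} \label{secmain}}

\subsection{Reduction to a deterministic statement}

\begin{prop}\label{propdet}
There are constants $\lambda\in(0,1)$ and $L_0,C_0\ge1$, depending only on $d$, with the following property. Let $\ell\ge L_0$ be a scale function, and let $a:\Z^d\to\Z^d$ satisfy $|a(v)-v|\le\ell(v)/100$. Let $h(v)=\delta_0\ell(v)^{-\gamma}$, where $\delta_0>0$ and $0\le\gamma\le b$. Let $\xi$ be a charge such that $\xi_t\to0$ pointwise and
\begin{equation}\label{eq:good}
H(v,R)\le\lambda^2h(v)\Big(\frac{\ell(v)}R\Big)^b\qquad\text{for all $v$ and all dyadic $R\ge\ell(v)$.}
\end{equation}
Then there is a flow $J$ with $|J(v,v+e_j)|\le C_0h(v)$ such that $m=\xi+a_*(\dv J)$ satisfies $m_{\ell(v)}(v)=0$ for all $v$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\delta_0=\delta/C_0$. Let $L(v)$ be the least integer $n\ge L_0$ such that
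$$H(v,R)\le\lambda^2\delta_0\,n^{b-\gamma}R^{-b}\qquad\text{for all dyadic }R\ge n.$$
As $\gamma\le b$, this condition only becomes weaker when $n$ increases. Hence \eqref{eq:good} holds for every scale function $\ell\ge L$. For $n$ big enough and $R\ge n$, the right side lies between $C_1R^{-2b}$ and $1$. By Lemma \ref{lemlarge},
$$\p(L(0)>n)\le\sum_{\text{dyadic }R\ge n}\exp\big[-cn^{2b-2\gamma}R^{d-2-2b}\big]\le C\exp\big[-cn^{d-2-2\gamma}\big],$$
which is \eqref{eq:Ltail}. The rest follows from Lemma \ref{lemmean} and Proposition \ref{propdet}.
\end{proof}

The remainder of this section proves Proposition \ref{propdet}. The constant $\lambda\le1/40$ will be chosen in Lemma \ref{lemkill}, and the constants $C,c$ do not depend on it. Given $\lambda$, take $L_0$ so big that for all $x\ge L_0$ the dyadic number $R\in[2x,4x)$ is large and
\begin{equation}\label{eq:L0}
\sigma(R)\le\lambda x,\qquad x^{-1/(d+2)}\le\lambda.
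\end{equation}
Let $R_v$ be the dyadic number in $[2\ell(v),4\ell(v))$. Let
$$\Theta=\big\{\theta:\Z^d\to\R\ :\ |\theta(v)|\le h(v)/\ell(v)\text{ for all }v\big\}.$$
For $\theta\in\Theta$ we write $\zeta=a_*\theta$ and $m=\xi+\zeta$, and we define $f^n$ by \eqref{eq:f} for the two charges $\xi$ and $m$.

\subsection{The local effect of a perturbation}

In this subsection fix a site $o$, and abbreviate $\ell=\ell(o)$, $h=h(o)$, $R=R_o$ and $\sigma=\sigma(R)$. Put
$$\Phi(o,t)=\sum_{n:\,|w_n|\le t}|w_n|\sum_{u\in Q(o,4R)}f^n(u).$$

\begin{lem}\label{lemflux}
For every $\theta\in\Theta$ and every dyadic $t\in[\sigma,R]$,
$$\Phi(o,t)\le C\Big(\lambda+\frac t\ell\Big)h\ell^d.$$
\end{lem}

\begin{proof}
If $a(v)\in Q(o,11R)$, then $|v-o|_\infty\le44\ell+\ell(v)/100$. Since $|\ell(v)-\ell|\le|v-o|_\infty/100$, this implies
\begin{equation}\label{eq:comparable}
|v-o|_\infty\le45\ell\qquad\text{and}\qquad\ell/2\le\ell(v)\le2\ell.
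\end{equation}
Thus $a$ has finite fibers, and $\|\zeta\|_{Q(o,11R)}\le Ch\ell^{d-1}$. Lemma \ref{lemcone} with $k=5$ and assumption \eqref{eq:good} give
\begin{equation}\label{eq:close}
\|m_s-\xi_s\|_{Q(o,5R)}\le Ch\ell^{d-1}\qquad(s\le R).
\end{equation}

If $|w_n|\le\sigma$, then the second bound in \eqref{eq:f} and \eqref{eq:local} give $\|f^n\|_{Q(o,4R)}\le2\|\zeta\|_{Q(o,6R)}$. By \eqref{eq:range} and \eqref{eq:L0}, these steps contribute at most
$$C\sigma^{d+1}h\ell^{d-1}\le C\ell^{-1/(d+2)}h\ell^d\le C\lambda h\ell^d$$
to $\Phi(o,t)$. For dyadic $s\in[\sigma,t)$, use the first bound in \eqref{eq:f}, Lemma \ref{lembasic}(ii) and \eqref{eq:close}. The steps with $s<|w_n|\le2s$ contribute at most
$$2s\big(\|\xi_s\|_{Q(o,4R)}+\|m_s\|_{Q(o,4R)}\big)\le4s\|\xi_s\|_{Q(o,4R)}+Csh\ell^{d-1}.$$
The sum over $s$ is at most $4R^dH(o,R)+Cth\ell^{d-1}$, and $H(o,R)\le\lambda^2h$.
\end{proof}

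\begin{lem}\label{lemkill}
The constant $\lambda$ can be chosen so that the following holds for all $\theta\in\Theta$. If $\theta(v)=-h(v)/\ell(v)$ for all $v\in B(o,\ell/4)$, then $m_\ell(o)\le0$. If $\theta(v)=h(v)/\ell(v)$ for all such $v$, then $m_\ell(o)\ge0$.
\end{lem}

\begin{proof}
We prove the first claim; the second has the same proof with the signs reversed. Let $r=\ell/20$, and let $t$ be the dyadic number in $[\lambda\ell,2\lambda\ell)$. Then $\sigma\le t\le r$. By Lemma \ref{lemflux} and \eqref{eq:good},
\begin{equation}\label{eq:small}
\frac{\Phi(o,t)}r\le C\lambda h\ell^{d-1},\qquad\|\xi_t\|_{Q(o,R)}\le\frac{R^dH(o,R)}t\le C\lambda h\ell^{d-1}.
\end{equation}
By \eqref{eq:comparable}, if $a(v)\in B(o,3r)$ then $|v-o|\le3r+\ell/50\le\ell/4$. So $\zeta\le0$ on $B(o,3r)$. Also $a$ maps $B(o,\ell/200)$ into $B(o,r/2)$. Hence, with $c_1=c_1(d)>0$,
$$\sum_{u\in B(o,r/2)}\zeta(u)\le-c_1h\ell^{d-1}.$$

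We first show that little positive charge is near $o$ at time $t$. Let $\varphi_1$ take values in $[0,1]$, equal $1$ on $B(o,2r)$, vanish outside $B(o,3r)$, and be $(1/r)$-Lipschitz. Sum Lemma \ref{lemkato} over the steps up to time $t$. As $\varphi_1\zeta^+=0$, this gives $\sum\varphi_1(m_t-\xi_t)^+\le\Phi(o,t)/r$. By \eqref{eq:small},
\begin{equation}\label{eq:fewplus}
\|m_t^+\|_{B(o,2r)}\le C\lambda h\ell^{d-1}.
\end{equation}

Next we show that much negative charge is there. Let $\varphi_2$ take values in $[0,1]$, equal $1$ on $B(o,r/2)$, vanish outside $B(o,r)$, and be $(2/r)$-Lipschitz. By \eqref{eq:greedy} and \eqref{eq:pdiff},
$$\sum\varphi_2(m_t-\xi_t)\le\sum\varphi_2\zeta+\frac{2\Phi(o,t)}r .$$
Using \eqref{eq:small} again,
\begin{equation}\label{eq:manyminus}
\|m_t^-\|_{B(o,r)}\ge-\sum\varphi_2m_t\ge(c_1-C\lambda)h\ell^{d-1}.
\end{equation}

Choose $\lambda$ so small that the right side of \eqref{eq:manyminus} exceeds that of \eqref{eq:fewplus}. Between times $t$ and $r$, the sites of $B(o,r)$ receive charge only from $B(o,2r)$. Therefore $m_r(u)<0$ for some $u\in B(o,r)$. By Lemma \ref{lembasic}(iii) we have $m_r(o)\le0$, and so $m_\ell(o)\le0$.
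\end{proof}

\subsection{The fixed point}

\begin{lem}\label{lemfixed}
There is $\theta\in\Theta$ such that $m_{\ell(u)}(u)=0$ for all $u$.
\end{lem}

\begin{proof}
For $\theta\in\Theta$ and $v\in\Z^d$ put
$$S_v(\theta)=\sum_{u\in B(v,\ell(v)/3)}m_{\ell(u)}(u).$$
Any two sites $u,u'$ of this ball satisfy $|u-u'|\le2\ell(v)/3\le\min\{\ell(u),\ell(u')\}$. By Lemma \ref{lembasic}(i) and (iii), the sum does not contain terms of both signs.

Let $\Gamma(\theta)(v)$ be the point of the interval $[-h(v)/\ell(v),h(v)/\ell(v)]$ nearest to $\theta(v)-S_v(\theta)$. Each $S_v$ is a continuous function of finitely many coordinates of $\theta$. So $\Gamma$ is a continuous map of $\Theta$, a compact convex set in the product topology, to itself. By the Schauder--Tychonoff theorem it has a fixed point $\theta$.

Suppose that $m_{\ell(o)}(o)>0$ for this $\theta$ and some site $o$. If $v\in B(o,\ell(o)/4)$, then $o\in B(v,\ell(v)/3)$, and hence $S_v(\theta)>0$. The equation $\Gamma(\theta)(v)=\theta(v)$ then forces $\theta(v)=-h(v)/\ell(v)$. Lemma \ref{lemkill} now gives $m_{\ell(o)}(o)\le0$, a contradiction. Negative values are excluded in the same way.
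\end{proof}

\subsection{Writing the perturbation as a divergence}

Fix $\theta$ as in Lemma \ref{lemfixed}. For $g:\Z^d\to\R$ with finite support, put
$$Dg(x)=\sum_{j=1}^d|g(x+e_j)-g(x)|,\qquad[g]=\sum_xh(x)Dg(x).$$

\begin{lem}\label{lemdual}
There is $C_0=C_0(d)$ such that $\big|\sum_v\theta(v)g(v)\big|\le C_0[g]$ for all such $g$.
\end{lem}

\begin{proof}
We begin by smoothing $g$. For real $r\ge1$ let
$$A_rg(v)=\frac1{Z(r)}\sum_u(r-|u-v|_\infty)^+g(u),\qquad G_r(v)=r^{-d}\|Dg\|_{Q(v,6r)},$$
where $Z(r)=\sum_u(r-|u|_\infty)^+$. Note that $A_1g=g$. If $r,r'\ge1$, $r/4\le r'\le4r$ and $|v-v'|_\infty\le2r$, then
\begin{equation}\label{eq:smooth}
|A_rg(v)-A_{r'}g(v')|\le C\big(|v-v'|_\infty+|r-r'|\big)G_r(v).
\end{equation}
Indeed, $Z(r)\ge cr^{d+1}$ and $|Z(r)-Z(r')|\le Cr^d|r-r'|$. So the two averaging kernels differ pointwise by at most $C(|v-v'|_\infty+|r-r'|)r^{-d-1}$. Both have total mass $1$ and are supported in $Q=Q(v,6r)$. If $\bar g$ is the mean of $g$ on $Q$, the discrete Poincar\'e inequality $\|g-\bar g\|_Q\le Cr\|Dg\|_Q$ gives \eqref{eq:smooth}.

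Let $\tilde g(v)=A_{\ell(v)}g(v)$. This function has finite support, since $\ell(v)\le\ell(0)+|v|_\infty/100$. Both $m_t$ and $\xi_t$ tend to $0$, and $\sum_v\theta(v)\tilde g(a(v))=\sum(m-\xi)\tilde g$. By Lemma \ref{lembasic}(ii),
\begin{multline}\label{eq:split}
\sum_v\theta(v)g(v)=\sum_v\theta(v)\big(g(v)-\tilde g(a(v))\big)\\
+\sum_{u\ne u'}(\pi_m-\pi_\xi)(u,u')\big(\tilde g(u)-\tilde g(u')\big),
\end{multline}
and the sums converge absolutely. Call a pair $u,u'$ {\bf near} if $|u-u'|\le\min\{\ell(u),\ell(u')\}$, and {\bf far} otherwise. We bound three contributions to \eqref{eq:split}.

\medskip\noindent{\it The first sum.} Apply \eqref{eq:smooth} along $A_1g(v),A_2g(v),A_4g(v),\ldots$, up to the last dyadic radius that is at most $\ell(v)$, and once more to reach $\tilde g(a(v))$. This gives
$$|g(v)-\tilde g(a(v))|\le C\sum_{s\le\ell(v)}sG_s(v).$$
If $s\le\ell(v)$ and $x\in Q(v,6s)$, then $\ell(x)/2\le\ell(v)\le2\ell(x)$, so $|\theta(v)|\le Ch(x)/\ell(x)$. For given $x$ and $s$ there are at most $Cs^d$ such $v$. So the first sum is at most
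$$C\sum_xDg(x)\sum_{s\le2\ell(x)}s\,\frac{h(x)}{\ell(x)}\le C[g]$$
in absolute value.

\medskip\noindent{\it Near pairs.} Here \eqref{eq:smooth} gives $|\tilde g(u)-\tilde g(u')|\le C|u-u'|G_{\ell(u)}(u)$. If $x\in Q(u,6\ell(u))$, then $0.9\ell(x)\le\ell(u)\le1.1\ell(x)$. Hence $u\in Q(x,4R_x)$ and $|u-u'|\le R_x$. By \eqref{eq:pdiff} and Lemma \ref{lemflux}, near pairs contribute at most
$$C\sum_xDg(x)\,\ell(x)^{-d}\,\Phi(x,R_x)\le C[g].$$

\medskip\noindent{\it Far pairs.} Here $\pi_m(u,u')=0$ by the choice of $\theta$. Let $T$ be the dyadic number with $T<|u-u'|\le2T$. For $y\in\{u,u'\}$ we have $\ell(y)\le2|u-u'|\le4T$. Use \eqref{eq:smooth} to pass from $\tilde g(y)$ to $A_Tg(y)$ through the dyadic radii in $[\ell(y)/4,T]$, and then to compare $A_Tg(u)$ with $A_Tg(u')$. We get
$$|\tilde g(u)-\tilde g(u')|\le C\sum_{y\in\{u,u'\}}\ \sum_{\ell(y)/4\le s<|u-u'|}sG_s(y).$$
The pairs that contain $y$ and have length greater than $s$ carry $\pi_\xi$-mass at most $|\xi_s(y)|$. If $s\ge\ell(y)/4$ and $x\in Q(y,6s)$, then $s\ge\ell(x)/5$. So far pairs contribute at most
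$$C\sum_y\sum_{s\ge\ell(y)/4}s|\xi_s(y)|G_s(y)\le C\sum_xDg(x)\sum_{s\ge\ell(x)/5}s^{1-d}\|\xi_s\|_{Q(x,6s)}.$$
In the inner sum, the terms with $s\le R_x$ add up to at most $CH(x,R_x)$, because $\ell(x)/5\ge\sigma(R_x)$ by \eqref{eq:L0}. A term with $s>R_x$ is at most $H(x,s)$. By \eqref{eq:good}, the inner sum is at most $Ch(x)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdet}]
A function $g$ with finite support is determined by its increments $g(v+e_j)-g(v)$. By Lemma \ref{lemdual}, the linear functional that takes these increments to $-\sum\theta g$ has norm at most $C_0$ with respect to the $\ell^1$ norm with weights $h(v)$. By the Hahn--Banach theorem there are numbers $J(v,v+e_j)$, of absolute value at most $C_0h(v)$, such that
$$-\sum_v\theta(v)g(v)=\sum_{v,j}J(v,v+e_j)\big(g(v+e_j)-g(v)\big)$$
for all such $g$. Extend $J$ antisymmetrically. Taking $g$ to be the indicator of a site gives $\theta=\dv J$, and Lemma \ref{lemfixed} finishes the proof.
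\end{proof}

\section{Proof of Theorem \ref{thm3} \label{seccoins}}

Let $\omega(v)=1$ at heads and $\omega(v)=-1$ at tails. Call a nearest-neighbor edge {\bf mixed} if it joins a head to a tail.

\subsection{A network of mixed edges}

We use a standard device from $AB$ percolation. Call $v$ {\bf open} if $\omega(v)=(-1)^{v_1+\cdots+v_d}$. The open sites form a site percolation with parameter $1/2$, and every edge between open sites is mixed. We need two published facts.

First, this percolation is supercritical for $d\ge3$, by the theorem of Campanino and Russo \cite{cr} that the critical probability of $\Z^3$ is less than $1/2$. Second, in supercritical site percolation the following event ${\cal E}_n$ has probability at least $1-Ce^{-cn}$ (Penrose and Pisztora \cite{pp}): the open sites of $Q(0,n)$ have a component that meets all faces of $Q(0,n)$, and all their other components have diameter less than $n/4$.

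Let $a(v)$ be the point of the infinite open cluster nearest to $v$, with ties broken lexicographically. Let $\rho(v)$ be the least positive integer such that, for every $j$, the sites $a(v)$ and $a(v+e_j)$ are joined by an open path in $Q(v,\rho(v))$. Fix such a self-avoiding path $\Pi_{v,j}$.

Suppose that ${\cal E}_n$ holds for all $n\ge n_0$. The large components are then nested, so the infinite cluster meets $Q(0,n_0)$. With $n=4dn_0$, the sites $a(0)$ and $a(e_j)$ lie in $Q(0,n/2)$. Their components in $Q(0,n)$ reach the boundary, so by ${\cal E}_n$ they coincide. Hence $\rho(0)\le4dn_0$, and we conclude that
\begin{equation}\label{eq:rho}
\p(\rho(0)>R)\le Ce^{-cR}.
\end{equation}

\subsection{Construction of the matching}

Let $J_0(u,v)=(\omega(u)-\omega(v))/(8d)$. This flow sends $1/(4d)$ from head to tail along each mixed edge, and nothing along other edges. The charge
$$\xi(u)=\omega(u)-\dv J_0(u)=\frac34\,\omega(u)+\frac1{8d}\sum_{v\sim u}\omega(v)$$
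has the form required in Theorem \ref{thm4}. Apply that theorem with $\gamma=b$ and a constant $\delta=\delta(d)$ to be chosen. Note that $1/\beta=d/b$ is an integer. Let $\ell$ be the envelope of
$$\max\big\{L(v),\ 100d\,\rho(v)^{1/\beta}\big\}.$$
By \eqref{eq:Ltail}, \eqref{eq:rho} and Lemma \ref{lemenv},
\begin{equation}\label{eq:elltail2}
\p(\ell(0)>R)\le Ce^{-cR^\beta}.
\end{equation}
Also $|a(v)-v|\le\sqrt d\,\rho(v)\le\ell(v)/100$. Let $J$ and $m$ be given by Theorem \ref{thm4}.

Define a flow $J'$ by sending the amount $J(v,v+e_j)$ along $\Pi_{v,j}$ from $a(v)$ to $a(v+e_j)$, for all $v$ and $j$. If $\Pi_{v,j}$ visits $x$, then $|x-v|_\infty\le\ell(v)^\beta$, and so $\ell(x)/2\le\ell(v)\le2\ell(x)$. Thus at most $C\ell(x)^{d\beta}=C\ell(x)^b$ paths visit $x$, and each carries at most $2\delta\ell(x)^{-b}$. It follows that $|J'|\le C\delta$, where $C$ depends only on $d$. Choose $\delta$ so that $|J'|\le1/(4d)$.

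The flow $J'$ is supported on mixed edges, and $\dv J'=a_*(\dv J)$. So $I=J_0-J'$ sends an amount between $0$ and $1/(2d)$ from head to tail along each mixed edge, and $m=\omega-\dv I$. In particular $m\ge0$ at heads and $m\le0$ at tails. Put $I=0$ on pairs that are not neighbors, and give a head $u$ and a tail $v$ the weight
$$I(u,v)+\pi_m(u,v)\ge0.$$
By Lemma \ref{lembasic}(ii), the weights at each site add up to $1$, and a pair of positive weight has length at most $\min\{\ell(u),\ell(v)\}$. The pairs of positive weight therefore form a locally finite bipartite graph in which both sides satisfy Hall's condition. By Hall's theorem for locally finite graphs, this graph has a perfect matching $M$. It satisfies $|v-M(v)|\le\ell(v)$ for all $v$.

Suppose a head $u$ and a tail $v$ had $|u-v|<\min\{|u-M(u)|,|v-M(v)|\}$. Both matching edges would then be longer than $1$, so $\pi_m(u,M(u))>0$ and $\pi_m(M(v),v)>0$. This contradicts Lemma \ref{lembasic}(iv). Thus $M$ is stable.

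Finally, regard $M(v)-v$ as a point of the one-point compactification of $\Z^d$. The triples $(\omega,100\ell,M)$ in which $M$ is a stable perfect matching with $|v-M(v)|\le\ell(v)$ for all $v$ form a closed shift-invariant set. By Lemma \ref{lemselect}, $M$ can be taken jointly stationary with $(\omega,\ell)$. The tail bound follows from \eqref{eq:elltail2}. \qed

\section{Proof of Proposition \ref{prop2} \label{seclower}}

We show that near stability forces most of the volume in a typical region to go to nearby stars. A small crowded cube must then look far away for its cells. The first step is a repeated halving, in the spirit of the upper bound for stable matching in \cite{hpps}.

Let $A_t=\{x:|x-\psi(x)|>t\}$. For $U\subset\R^d$ put
$$V_t(U)=\vol(A_t\cap U),\qquad V'_t(U)=\vol\big(A_t\cap\psi^{-1}(U)\big),\qquad T_t=V_t+V'_t.$$
If $U$ is a cube containing $N(U)$ stars, then $\vol(\psi^{-1}(U))=N(U)$, and so
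$$|V_t(U)-V'_t(U)|\le\Delta_t(U):=|N(U)-\vol(U)|+\vol\{x:\operatorname{dist}(x,\partial U)\le t\}.$$
If $t'\ge t$ and $t'\ge\operatorname{diam}U+\eps$, then \eqref{eq:stable} forces $V_{t'}(U)=0$ or $V'_{t'}(U)=0$. Therefore
\begin{equation}\label{eq:halve}
T_{t'}(U)\le\max\{V_t(U),V'_t(U)\}\le\tfrac12T_t(U)+\tfrac12\Delta_t(U).
\end{equation}

Fix an odd integer $q\ge3$, put $\tau=q^{-d}/20$, and choose $k$ with $2^{-k}\le\tau$. Set $t_0=0$. For $i=1,\ldots,k$, choose a positive integer $r_i$, divisible by the previous ones, such that cubes of side $r_i$ satisfy $\E\Delta_{t_{i-1}}(U)\le\tau r_i^d$. Then set $t_i=\sqrt d\,r_i+\eps$.

Let $n$ be a big multiple of $r_k$. Let $\Lambda$ be a cube of side $qn$, and $\Lambda'$ the concentric cube of side $n$. For each $i$, tile $\Lambda\setminus\Lambda'$ by cubes of side $r_i$. By the law of large numbers, the following event has probability at least $1/2$: there are at most $2\vol(\Lambda)$ stars in $\Lambda\setminus\Lambda'$, and for each $i$ the sum of $\Delta_{t_{i-1}}(U)$ over the $i$-th tiling is at most $2\tau\vol(\Lambda)$. On this event, $k$ applications of \eqref{eq:halve} give
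$$T_{t_k}(\Lambda\setminus\Lambda')\le(3\cdot2^{-k}+2\tau)\vol(\Lambda)\le n^d/4.$$
Independently, $\Lambda'$ contains at least $2n^d$ stars with probability at least $e^{-Cn^d}$, where $C$ is absolute.

Suppose both events occur. A point of $\Lambda$ allocated to a star in $\Lambda'$ lies in $A_{t_k}\setminus\Lambda'$ or within distance $t_k$ of $\Lambda'$. Such points have volume at most $n^d/4+(n+2t_k)^d\le3n^d/2$. So the stars of $\Lambda'$ receive volume at least $n^d/2$ from outside $\Lambda$. By the mass transport principle, $\E V'_R(\Lambda')=n^d\,\p(|\psi(0)|>R)$. Hence
$$\p(X>R)\ge\tfrac14e^{-Cn^d}\qquad\text{for }R<(q-1)n/2.$$
For all big $R$ we can choose such an $n$ with $n\le4R/q$. Thus
$$\liminf_{R\to\infty}R^{-d}\log\p(X>R)\ge-C(4/q)^d,$$
and we let $q\to\infty$. \qed

\end{document}
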